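\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,mathrsfs}
\usepackage{parskip}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{remark}{Remark}

\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\sM}{\mathscr{M}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\e}{\varepsilon}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\sech}{sech}

\begin{document}

\title[Limit cycles at the critical exponent]{Limit cycles of a randomly perturbed center: sharp asymptotics and a non-Gaussian limit law}
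\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The limit cycles that bifurcate from a linear center under a random polynomial perturbation of degree $d$ correspond to the positive roots of a critical generalized Kac polynomial of degree $n\sim d/2$, whose $m$-th coefficient has variance asymptotic to $1/m$. We show that this polynomial has on average $(\frac1\pi+o(1))\sqrt{\log n}$ roots in $(0,1)$. This proves a conjecture of Krishnapur, Lundberg and Nguyen, and for identically distributed coefficients it needs only a finite variance. We also find the joint limit law of the numbers of roots inside and outside $[-1,1]$. The inner counts are asymptotically half-normal, so the number of limit cycles does not obey a central limit theorem. With $2+\e_0$ moments, the mean number of limit cycles is
$\frac1{2\pi}\log d+\frac1\pi\sqrt{\log d}-\frac1{2\pi}\log\log\log d+O(1)$,
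and the last term converges for iid coefficients without atoms.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{From limit cycles to random polynomials}

A limit cycle of a planar vector field is a closed orbit with no other closed orbit nearby. A standard way to produce limit cycles is to perturb a linear center:
\begin{equation}\label{eq:system}
\dot x=y+\e p(x,y),\qquad \dot y=-x+\e q(x,y),
\end{equation}
where $p=\sum_{1\le j+k\le d}\alpha_{j,k}x^jy^k$ and $q=\sum_{1\le j+k\le d}\beta_{j,k}x^jy^k$. To first order in $\e$, the return map near the circle $C_r$ of radius $r$ is governed by the Melnikov function $\sM(r)=\int_{C_r}p\,dy-q\,dx$, and limit cycles are born at its positive zeros.

Krishnapur, Lundberg and Nguyen \cite{KLN} studied how many cycles are born when the $\alpha_{j,k},\beta_{j,k}$ are independent random variables with mean zero and variance one. They showed that $\sM(r)=\sqrt{8\pi}\,r^2f_n(r^2)$, where $n=\lfloor (d-1)/2\rfloor$,
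\begin{equation}\label{eq:f}
f_n(x)=\sum_{m=0}^n c_m\xi_mx^m,
\end{equation}
the $\xi_m$ are independent with mean zero and variance one, and
\begin{equation}\label{eq:cm}
c_m>0,\qquad c_m^2=m^{-1}+O(m^{-2}).
\end{equation}
Polynomials \eqref{eq:f} with $|c_m|$ of order $m^\rho$ are called \emph{generalized Kac polynomials}. The exponent $\rho=-1/2$ in \eqref{eq:cm} is critical: it is the smallest one for which $\Var f_n(1)$ is unbounded. We write $N_n(J)$ for the number of roots of $f_n$ in $J$, counted with multiplicity.

\subsection{Previous results on real roots of generalized Kac polynomials}

For $c_m=1$, the estimate $\E N_n(\R)\sim\frac2\pi\log n$ is due to Kac \cite{Kac} for Gaussian coefficients, to Erd\H{o}s and Offord \cite{EO} for random signs, and to Ibragimov and Maslova \cite{IM} for a wide class of iid coefficients. The error was reduced to $O(1)$ in \cite{NNV}. It was shown to converge in \cite{DHNV} for a family of distributions, and by Lam and Nguyen \cite{LN} for general ones. Maslova \cite{Mas1,Mas2} proved that $\Var N_n(\R)\sim\frac4\pi(1-\frac2\pi)\log n$ and that $N_n(\R)$ is asymptotically Gaussian.

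The picture is similar for all $\rho>-1/2$. The mean was found by Do, Nguyen and Vu \cite{DNV}, and by Flasche and Kabluchko \cite{FK} for power series. The central limit theorem and the growth of the variance were obtained by Nguyen and Vu \cite{NV}, Do and Nguyen \cite{DN}, and N.~Nguyen \cite{Ng}.

Much less is known at $\rho=-1/2$. Under a uniform $(2+\e_0)$-moment bound, the main theorem of \cite{KLN} states that
\begin{equation}\label{eq:KLN}
\E N_n(1,\infty)=\frac{1+o(1)}{2\pi}\log n,\qquad \E N_n[-1,1]=o(\log n),
\end{equation}
and its proof saves a small power of $\log n$ in the second estimate. For Gaussian coefficients, the Kac--Rice formula gives $\E N_n(0,1)\sim\frac1\pi\sqrt{\log n}$ \cite[Theorem 1.4]{KLN}, and \cite{KLN} credits Flasche's thesis with a study of the Gaussian power series. Conjecture 1.6 of \cite{KLN} predicts that the Gaussian answer holds for general coefficients. (Our comparisons and statement numbers refer to the arXiv version of \cite{KLN}.) The complex roots near the unit circle also change behavior at $\rho=-1/2$; see \cite{KKM}. We know of no earlier limit law for the number of real roots at this exponent.

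\subsection{Our results}

Throughout, the $\xi_m$ are independent and real, with mean zero and variance one, and the $c_m$ are real and deterministic. Both may depend on $n$. We use the following hypotheses.

\noindent{\bf Assumption-U.} The squares are uniformly integrable: $\sup_{m,n}\E[\xi_m^2;|\xi_m|>R]\to0$ as $R\to\infty$.

\noindent{\bf Assumption-A.} For some $\e_0\in(0,1]$, we have $\sup_{m,n}\E|\xi_m|^{2+\e_0}<\infty$.

\noindent{\bf Assumption-B.} The coefficient $c_0$ is bounded, and $|mc_m^2-1|\le a_m$ for $1\le m\le n$, where $(a_m)$ is a fixed sequence tending to $0$.

\noindent{\bf Assumption-R.} Assumption-B holds with $a_m=O(m^{-\eta})$ for some $\eta>0$.

Assumptions A and B are the hypotheses of \eqref{eq:KLN}. Assumption-U is weaker than Assumption-A, and it holds automatically when the $\xi_m$ have a common law. The weights \eqref{eq:cm} satisfy Assumption-R. We write $\overline V=V-\E V$.

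\begin{thm}[Limit law]\label{thm:law}
Suppose that Assumptions U and B hold. Let $\sigma^2=\frac1\pi(1-\frac2\pi)$, and let $Z_1,\dots,Z_4$ be independent standard Gaussians. Then
\begin{equation}\label{eq:law}
\frac{\big(N_n(0,1),\ N_n(-1,0),\ \overline{N_n(1,\infty)},\ \overline{N_n(-\infty,-1)}\big)}{\sqrt{\log n}}
\longrightarrow\Big(\frac{|Z_1|}{\sqrt{2\pi}},\frac{|Z_2|}{\sqrt{2\pi}},\sigma Z_3,\sigma Z_4\Big)
\end{equation}
in distribution and with all moments. In particular,
\begin{equation}\label{eq:conj}
\E N_n(0,1)=\frac{1+o(1)}{\pi}\sqrt{\log n},\qquad \E N_n[-1,1]=\frac{2+o(1)}{\pi}\sqrt{\log n},
\end{equation}
and $\Var N_n(\R)\sim\frac3\pi(1-\frac2\pi)\log n$. Moreover, $\E N_n(1,\infty)$ and $\E N_n(-\infty,-1)$ are both $\frac{1+o(1)}{2\pi}\log n$. The number of real roots that are not simple has bounded moments of every order.
\end{thm}

\begin{remark}
Equation \eqref{eq:conj} settles \cite[Conjecture 1.6]{KLN}. The conjecture is printed with the constant $1/\pi$ and the interval $(-1,1)$. The Gaussian formula behind it concerns $(0,1)$, so by symmetry the constant for $(-1,1)$ has to be $2/\pi$.
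\end{remark}

\begin{remark}
Assumption-U cannot be dropped. If $\P(\xi_m\ne0)=2^{-m}$, then Descartes' rule of signs gives $\E N_n(0,\infty)=O(1)$.
\end{remark}

The error term in the first part of \eqref{eq:KLN} could hide the whole contribution of $(0,1)$. The next two theorems determine both means much more precisely.

\begin{thm}[The mean up to a bounded error]\label{thm:mean}
Under Assumptions A and R,
\begin{align}
\E N_n(0,1)&=\frac1\pi\sqrt{\log n}+O(1),\label{eq:in}\\
\E N_n(1,\infty)&=\frac1{2\pi}\log n-\frac1{2\pi}\log\log\log n+O(1).\label{eq:out}
\end{align}
The same estimates hold for $(-1,0)$ and $(-\infty,-1)$, respectively.
\end{thm}

\begin{thm}[The constant term]\label{thm:const}
Suppose that Assumptions A and R hold, that $c_m>0$, and that $c_m$ and $\xi_m$ do not depend on $n$. Then the $O(1)$ term in \eqref{eq:in} converges. The $O(1)$ term in \eqref{eq:out} converges if, in addition, the $\xi_m$ have a common law or converge in distribution to a law with no atom at $0$. For Gaussian $\xi_m$, its limit is $\frac12+\frac{\log2}{\pi}$.
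\end{thm}

We now return to \eqref{eq:system}. Let $\cL_d$ be the number of limit cycles that bifurcate from the circles $C_r$ with $r>0$, and let $\cL_d^{\rm in}$ count those with $r<1$. We set both to $0$ on the event $\sM\equiv0$, which has exponentially small probability.

\begin{cor}\label{cor:cycles}
Let the $\alpha_{j,k},\beta_{j,k}$ be independent with mean zero and variance one.
\begin{enumerate}
\item If they satisfy Assumption-U, then, in distribution and with all moments,
\[
\frac{\cL_d^{\rm in}}{\sqrt{\log d}}\to\frac{|Z_1|}{\sqrt{2\pi}},\qquad
\frac{\cL_d-\E\cL_d}{\sqrt{\log d}}\to\sigma Z_3+\frac{|Z_1|}{\sqrt{2\pi}}-\frac1\pi .
\]
In particular, $\Var\cL_d\sim\frac3{2\pi}(1-\frac2\pi)\log d$.
\item If they satisfy Assumption-A, then
\[
\E\cL_d=\frac1{2\pi}\log d+\frac1\pi\sqrt{\log d}-\frac1{2\pi}\log\log\log d+O(1).
\]
\item If they satisfy Assumption-A and have a common law without atoms, then the $O(1)$ term in (2) converges.
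\end{enumerate}
\end{cor}

The second limit in (1) has a nonzero third cumulant, so it is not Gaussian. Thus the cycles in the unit disk, although a vanishing fraction of the total, carry one third of the variance and destroy the central limit theorem.

\begin{cor}\label{cor:Lienard}
Corollary \ref{cor:cycles} also holds for the Li\'enard system $\dot x=y-\e\sum_{k=1}^d\alpha_kx^k$, $\dot y=-x$, under the same hypotheses on the $\alpha_k$.
\end{cor}

\subsection{Related work on limit cycles and local time}

Random perturbations of a center were first studied by Brudnyi \cite{Bru}. Lundberg \cite{Lun} counted the bifurcating cycles for the Kostlan ensemble and for coefficients whose variances grow like a positive power of the degree. For equal variances, \cite{KLN} obtained $\E\cL_d\sim\frac1{2\pi}\log d$ and $\E\cL_d^{\rm in}=o(\log d)$.

The half-normal variables in \eqref{eq:law} arise as Brownian local times. That the zeros of a smoothed Brownian path approximate its local time goes back to Wschebor \cite{Wsc}, and the classical limit theorem for occupation times is that of Darling and Kac \cite{DK}. A Brownian scaling limit for random Dirichlet series in the analogous boundary case is proved in \cite{IK}.

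\subsection{Proof ideas}

Put $x=\exp(-e^{-u})$. On a window $t\le u\le t+1$, the polynomial is close to $S+Y(u)$. Here $S$ is a random walk stopped when its variance is about $t$, and $Y$ is a smooth function independent of $S$. A root in the window is a rare event, of probability about $t^{-1/2}$, and this is smaller than the error in the local Gaussian comparison of \cite{KLN}.

We avoid that comparison. Instead, we condition on $Y$ and apply a local limit theorem to $S$. The expected number of roots in the window is then approximately the density of $S$ at $0$ times the expected total variation of $Y$. The same computation works conditionally on the past of the walk, and a martingale argument identifies the total count with a local time.

For $x=e^{y/n}>1$, the low-order coefficients contribute about $\sqrt{\log n}$ to $f_n(x)$ and the high-order ones about $e^y/\sqrt y$. Roots are therefore suppressed until $y\approx\frac12\log\log n$, which explains the triple logarithm. Beyond this point $f_n$ behaves like a reversed Kac polynomial.

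Two devices are classical. We replace roots by sign changes on a grid, as in \cite{EO,IM}, and we prove the outer central limit theorem by approximating with finitely dependent variables, as in \cite{Mas2,NV}.

\subsection{Notations}

We set $T=\log n$ and take $n$ large. The relations $a\ll b$ and $a=O(b)$ mean $|a|\le Cb$, and $a\asymp b$ means $a\ll b\ll a$. Implicit constants, and the constants $c,C,t_0>0$, may depend on the data in the assumptions and on the exponent $p$ of a norm $\|\cdot\|_p$. We write $N_F(J)$ for the number of roots of $F$ in $J$, with $N_F=0$ if $F\equiv0$. A superscript ${\rm s}$ means that only simple roots are counted. The centered Gaussian density of variance $v$ is $\phi_v$.

Section \ref{sec:cor} deduces the corollaries. Theorems \ref{thm:law}, \ref{thm:mean} and \ref{thm:const} are proved in Sections \ref{sec:law}, \ref{sec:mean} and \ref{sec:const}.

\section{Proofs of the Corollaries}\label{sec:cor}

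We use the Poincar\'e--Pontryagin theorem in the following form \cite[Part II, Section 2.1]{CL}. If $\sM\not\equiv0$, then exactly one limit cycle bifurcates from $C_r$ when $r$ is a simple zero of $\sM$, and at most $k$ do when $\sM$ vanishes to order $k\ge0$ at $r$. Hence
\begin{equation}\label{eq:sandwich}
N_n^{\rm s}(0,\infty)\le\cL_d\le N_n(0,\infty),\qquad N_n^{\rm s}(0,1)\le\cL_d^{\rm in}\le N_n(0,1).
\end{equation}

\begin{proof}[Proof of Corollary \ref{cor:cycles}]
By \cite[Section 2]{KLN}, $\xi_m$ is a linear combination of the $\alpha_{j,k},\beta_{j,k}$ with $j+k=2m+1$, and the squares of the weights sum to $1$. The weights of $\alpha_{2m+1,0}$ and $\beta_{0,2m+1}$ both tend to $1/\sqrt2$.

Assumption-A passes to the $\xi_m$ by the Marcinkiewicz--Zygmund inequality. Assumption-U passes to them as well: truncating and centering the summands at level $R$ splits $\xi_m$ into a part with fourth moment $O(R^4)$ and a part whose variance tends to $0$ uniformly as $R\to\infty$. By the last assertion of Theorem \ref{thm:law}, the upper and lower bounds in \eqref{eq:sandwich} differ by $O(1)$ in every $L^p$. Since $\log n=\log d-\log2+o(1)$, parts (1) and (2) follow from Theorems \ref{thm:law} and \ref{thm:mean}.

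In part (3), $\xi_0$ has no atoms. Almost surely, $-c_0\xi_0$ is therefore not a critical value of $f_n-c_0\xi_0$, and $f_n(1)\neq0$. So $\cL_d=N_n(0,1)+N_n(1,\infty)$ almost surely. The $\xi_m$ converge in distribution to $(\alpha_{1,0}+\beta_{0,1})/\sqrt2$, which has no atoms, and Theorem \ref{thm:const} applies.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:Lienard}]
Here $\sM(r)$ is a constant multiple of $r^2f_n(r^2)$ with $\xi_m=\alpha_{2m+1}$ and $c_m=\sqrt\pi\,(2m+1)!!/(2m+2)!!$. These weights satisfy \eqref{eq:cm}, so the same proof works.
\end{proof}

\section{Proof of Theorem \ref{thm:law}}\label{sec:law}

Assumptions U and B are in force from now on. Absorbing signs into the $\xi_m$, we may assume $c_m\ge0$, and we put $c_m=0$ for $m>n$. The polynomial $f_n(-x)$ satisfies the same hypotheses as $f_n$, so estimates for positive roots also hold for negative roots.

\subsection{Standard tools}

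By Assumption-U, $\P(|\xi_m|\ge\frac12)\ge c$, and
\begin{equation}\label{eq:kappa}
|\E e^{i\theta\xi_m}-e^{-\theta^2/2}|\le\theta^2\kappa(|\theta|)
\end{equation}
for a fixed bounded nondecreasing function $\kappa$ with $\kappa(0+)=0$. Under Assumption-A we may take $\kappa(\theta)\ll\theta^{\e_0}$. In particular, there is $\theta_0>0$ such that
\begin{equation}\label{eq:cf}
|\E e^{i\theta\xi_m}|\le e^{-\theta^2/4}\qquad\text{for }|\theta|\le\theta_0 .
\end{equation}
Let $\cQ(V,\lambda)=\sup_a\P(|V-a|\le\lambda)$. Esseen's inequality \cite[Chapter III]{Pet} states that
\begin{equation}\label{eq:Esseen}
\cQ(V,\lambda)\ll\lambda\int_{|\theta|\le1/\lambda}|\E e^{i\theta V}|\,d\theta .
\end{equation}
Adding an independent summand does not increase $\cQ$. So \eqref{eq:cf} and \eqref{eq:Esseen} give, for any set $\mathcal E$ of indices,
\begin{equation}\label{eq:anti}
\cQ\Big(\sum_m b_m\xi_m,\lambda\Big)\ll\frac{\lambda+\max_{m\in\mathcal E}|b_m|}{(\sum_{m\in\mathcal E}b_m^2)^{1/2}} .
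\end{equation}
Lindeberg's central limit theorem applies to any finite family of linear forms in the $\xi_m$ with bounded variances and with coefficients tending uniformly to $0$. We bound suprema over unit intervals by
\begin{equation}\label{eq:Sob}
\sup_{[t,t+1]}|\Phi|\le\int_t^{t+1}(|\Phi|+|\Phi'|).
\end{equation}

\subsection{Splitting into windows}

Let $\chi(u)=\exp(-e^{-u})$. For real $t\ge0$, let $\cN_t$ and $\cN_t^*$ be the numbers of roots of $f_n$ in $\chi([t,t+1))$ and in $1/\chi([t,t+1))$. The following lemma is proved in Section \ref{sec:deferred}.

\begin{lemma}\label{lm:moments}
For every $p$, we have $\|N_n(J)\|_p\ll1$ whenever $J$ is one of
\[
[0,e^{-1}],\quad[e^{-1/n},e^{1/n}],\quad[e,\infty),\quad\chi([t,t+1]),\quad1/\chi([t,t+1])\qquad(0\le t\le T).
\]
\end{lemma}

Fix $\delta\in(0,\frac14]$ and put
\[
y_\pm=(\tfrac12\pm\delta)\log T,\qquad T_\delta=T-\log y_+,
\]
so that $1/\chi(T_\delta)=e^{y_+/n}$. Constants may depend on $\delta$ unless we say otherwise. Until Section \ref{sec:const} one can take $\delta=\frac14$.

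\begin{lemma}\label{lm:near1}
For every $p$, we have $\|N_n[e^{-e/n},e^{y_-/n}]\|_p=o(1)$. Also, $\|N_n[e^{y_-/n},e^{y_+/n}]\|_p\ll1$, with a constant independent of $\delta$.
\end{lemma}

\begin{proof}
The second interval is covered by two windows. For the first, note that $\frac{d}{dy}f_n(e^{y/n})$ has $L^2$ norm $O(1+e^y)$. Hence
\begin{equation}\label{eq:flat}
\E\sup_{-e\le y\le y_-}|f_n(e^{y/n})-f_n(1)|\ll e^{y_-}=T^{1/2-\delta}.
\end{equation}
By \eqref{eq:anti}, $\P(|f_n(1)|\le T^{1/2-\delta/2})\ll T^{-\delta/2}$. So the first interval contains a root with probability $O(T^{-\delta/2})$. It is covered by $O(\log\log T)$ sets from Lemma \ref{lm:moments}, and the Cauchy--Schwarz inequality finishes the proof.
\end{proof}

\subsection{A reduction to sign changes}

For an integer $K\ge1$, put $h=2^{-\lceil\sqrt K\rceil}$ and $u_i=t+ih$ for $0\le i\le1/h$. For a function $\Phi$ on $[t,t+1]$, let $\Sigma_K(\Phi)$ be the number of $i$ with $\Phi(u_i)\Phi(u_{i+1})<0$.

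\begin{lemma}\label{lm:grid}
Let $\Phi,\widehat\Phi$ be random smooth functions on $[t,t+1]$, and let $\cN$ be the number of zeros of $\Phi$ in $[t,t+1)$. Suppose that $\|\cN\|_p\ll1$ for all $p$, that $\E\sup|\Phi''|^2\ll1$, and that for all $u\in[t,t+1]$,
\[
\P(|\Phi(u)|\le\lambda)\ll\lambda\quad(\lambda\ge e^{-K/3}),\qquad \E|\Phi(u)-\widehat\Phi(u)|^2\ll e^{-K}.
\]
Then $\|\cN-\Sigma_K(\widehat\Phi)\|_p+\|\cN-\cN^{\rm s}\|_p\ll e^{-c\sqrt K}$ for every $p$.
\end{lemma}

\begin{proof}
We may assume that $K$ is large. Outside an event of probability $O(h^{1/2})$, we have $\sup|\Phi''|\le h^{-1/2}$ and $|\Phi(u_i)|>h^{3/2}$ for all $i$. Two zeros in $[u_i,u_{i+1}]$, counted with multiplicity, would force $|\Phi(u_i)|\le h^2\sup|\Phi''|$. So outside that event, $\cN=\cN^{\rm s}=\Sigma_K(\Phi)$. Both $\cN^{\rm s}$ and $\Sigma_K(\Phi)$ always lie between $0$ and $\cN$. By the Cauchy--Schwarz inequality, each differs from $\cN$ by $O(h^{1/(4p)})$ in $L^p$.

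Next, take $\lambda=e^{-K/3}$ and use Chebyshev's inequality. The signs of $\Phi$ and $\widehat\Phi$ agree on the grid outside an event of probability $O(h^{-1}e^{-K/3})$. Since $\Sigma_K\le1/h$, this gives $\|\Sigma_K(\Phi)-\Sigma_K(\widehat\Phi)\|_p\ll e^{-\sqrt K}$.
\end{proof}

We apply the lemma to two functions. For the roots in $(0,1)$, let
\[
X(u)=f_n(\chi(u))=\sum_mc_m\xi_m\exp(-me^{-u}),\qquad S(s)=\sum_{m\le e^s}c_m\xi_m .
\]
Given $t$ and $K$, let $Y(u)$ be the part of $X(u)$ with $e^{t-K}<m\le e^{t+K}$, and set
\[
\Sigma_{t,K}=\Sigma_K\big(S(t-K)+Y\big).
\]
For the roots in $(1,\infty)$, let $d_m=\sqrt n\,c_{n-m}$ and
\[
G(u)=e^{-u/2}\sum_{m=0}^nd_m\xi_{n-m}\exp(-me^{-u}).
\]
This is a positive multiple of $f_n(1/\chi(u))$. Let $\widehat G$ be the part of $G$ with $e^{t-K}<m\le e^{t+K}$, and set $\Sigma^*_{t,K}=\Sigma_K(\widehat G)$.

\begin{prop}\label{prop:local}
Let $p\ge1$.
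\begin{enumerate}
\item If $t_0\le t\le T$ and $K\le t$, then $\|\cN_t-\Sigma_{t,K}\|_p+\|\cN_t-\cN_t^{\rm s}\|_p\ll e^{-c\sqrt K}$.
\item If $t_0\le t\le T_\delta-1$ and $K\le\min(t,T-t-1)$, then the same bound holds for $\cN_t^*$ and $\Sigma^*_{t,K}$.
\end{enumerate}
\end{prop}

\begin{proof}
We check the hypotheses of Lemma \ref{lm:grid}. The moment bound is Lemma \ref{lm:moments}. In both $X(u)$ and $G(u)$, the terms with $e^{t-2}<m\le e^{t-1}$ have coefficients of order $e^{-t/2}$. So \eqref{eq:anti} gives the small ball bound for all $\lambda\ge e^{-t/2}$.

(1) The first three derivatives of $\exp(-me^{-u})$ in $u$ are $O(ze^{-z/2})$, where $z=me^{-u}$. Since $c_m^2\ll1/m$, the first three derivatives of $X$, and of $Y$, have bounded variance. By \eqref{eq:Sob}, $\E\sup|X''|^2\ll1$. Finally,
\[
\E|X(u)-S(t-K)-Y(u)|^2\le\sum_{m\le e^{t-K}}c_m^2m^2e^{-2u}+\sum_{m>e^{t+K}}c_m^2\exp(-2me^{-u})\ll e^{-2K}.
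\]

(2) For $m\le n/2$ we have $d_m\asymp1$. These terms contribute $O(1)$ to the variances of $G',G'',G'''$, and $O(e^{-K})$ to the variance of $G-\widehat G$. For the other terms, put $y=ne^{-u}\ge y_+$ and $k=n-m$. Their contribution to each of these variances is
\begin{equation}\label{eq:tail}
\ll y^7\sum_{k<n/2}\frac{e^{-2y(1-k/n)}}{k+1}\ll y^7\big(Te^{-2y}+ye^{-y}\big)\ll\frac1y .
\end{equation}
Here we split the sum at $k=n/y$, and used that $Te^{-2y}\le e^{-2\delta y}$ for $y\ge y_+$. Since $1/y\le e^{t+1-T}\le e^{-K}$, the hypotheses hold.
\end{proof}

Sum the bounds for non-simple roots over the windows, each time with the largest admissible $K$, and treat the rest of the line by Lemmas \ref{lm:moments} and \ref{lm:near1}. This gives $\|N_n(\R)-N_n^{\rm s}(\R)\|_p\ll1$, which is the last assertion of Theorem \ref{thm:law}.

Now let $\cC$ be the set of integers in $[T^{1/4},T-T^{1/4}]$, let $K_*=\lceil(\log T)^3\rceil$, and put
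\[
\cA=\sum_{t\in\cC}\Sigma_{t,K_*},\qquad\cA^*=\sum_{t\in\cC}\Sigma^*_{t,K_*}.
\]
Since $e^{-c\sqrt{K_*}}$ is smaller than any power of $1/T$, Lemma \ref{lm:moments} and Proposition \ref{prop:local} give
\begin{equation}\label{eq:core}
\|N_n(0,1)-\cA\|_p+\|N_n(1,\infty)-\cA^*\|_p\ll T^{1/4}.
\end{equation}
A subscript $-$ will denote the corresponding object for $f_n(-x)$. It remains to prove the following two statements.

\begin{prop}[Inner roots]\label{prop:inner}
We have $\|\cA\|_p\ll\sqrt T$ for every $p$, and $(\cA,\cA_-)/\sqrt T$ converges in distribution to $(|Z_1|,|Z_2|)/\sqrt{2\pi}$.
\end{prop}

\begin{prop}[Outer roots]\label{prop:outer}
We have $\E\cA^*\sim T/(2\pi)$ and $\|\overline{\cA^*}\|_p\ll\sqrt T$ for every $p$. The pair $(\overline{\cA^*},\overline{\cA^*_-})/\sqrt T$ converges in distribution to $(\sigma Z_3,\sigma Z_4)$.
\end{prop}

\begin{proof}[Proof of Theorem \ref{thm:law}]
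The pair $(\cA,\cA_-)$ depends only on the $\xi_m$ with $m<n/2$, and $(\cA^*,\cA^*_-)$ depends only on those with $m>n/2$. So the two pairs are independent. The propositions and \eqref{eq:core} now give \eqref{eq:law} in distribution, with every $L^p$ norm bounded. Hence all moments converge. The stated constants follow from $\E|Z_1|=\sqrt{2/\pi}$ and $\Var(|Z_1|/\sqrt{2\pi})=\sigma^2/2$. The points $0,\pm1$ are negligible by Lemma \ref{lm:moments}.
\end{proof}

\subsection{Roots inside $(0,1)$}

Let $\cF_s$ be generated by the $\xi_m$ with $m\le e^s$. We also allow $s=-\infty$, with $S(-\infty)=0$ and $\cF_{-\infty}$ trivial. By Assumption-B, the variance of $S(s')-S(s)$ is $(1+o(1))(s'-\max(s,0))$ as $s'-\max(s,0)\to\infty$, uniformly for $s'\le T$.

\begin{lemma}[Local limit theorem]\label{lm:LLT}
Let $s\in\{-\infty\}\cup[0,s')$ and $s'\le T$. Suppose that $D=S(s')-S(s)$ has variance $v\ge C$. Then for every bounded interval $I$,
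\[
\Big|\P(D\in I)-\int_I\phi_v\Big|\ll\frac{\omega(v)}{\sqrt v}\,|I|+e^{-s'/4},
\]
where $\omega(v)\to0$ as $v\to\infty$. Under Assumption-A one can take $\omega(v)=v^{-1-\e_0/2}$.
\end{lemma}

\begin{proof}
Call a term of $D$ \emph{small} if $\log m>(s'+\max(s,0))/2$. The small terms have $c_m\ll e^{-s'/4}$ and total variance at least $v/3$. Put $\Theta=ce^{s'/4}$, and let $|\theta|\le\Theta$. Replace the factors of $\E e^{i\theta D}$ by Gaussian factors one at a time. At each step, \eqref{eq:cf} bounds the product of the other small factors by $e^{-cv\theta^2}$. So \eqref{eq:kappa} gives
\[
|\E e^{i\theta D}-e^{-v\theta^2/2}|\le e^{-cv\theta^2}\sum_mc_m^2\theta^2\kappa(c_m|\theta|),
\]
where the sum is over the terms of $D$. This sum is at most $v\theta^2\kappa(C|\theta|)$. Under Assumption-A it is $O(|\theta|^{2+\e_0})$, because $\sum c_m^{2+\e_0}\ll1$. Hence the integral of the left side over $|\theta|\le\Theta$ is $O(\omega(v)/\sqrt v)$.

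Let $U$ be an independent variable with $\E|U|<\infty$ whose characteristic function vanishes outside $[-1,1]$. By Fourier inversion, $D+U/\Theta$ and $\sqrt v\,Z_1+U/\Theta$ have densities that differ by $O(\omega(v)/\sqrt v)$. Adding $U/\Theta$ changes $\P(D\in I)$ by at most $2\,\E\cQ(D,|U|/\Theta)$. This is $O(1/\Theta)$, by \eqref{eq:anti} applied to the small terms. The same holds for $\sqrt v\,Z_1$.
\end{proof}

Let $t_0\le t\le T$ and $K\le t/2$, and put
\[
\cV=\sum_i|Y(u_{i+1})-Y(u_i)|,\qquad\cY=\sup_{[t,t+1]}|Y|.
\]
We have $\cV\le\int_t^{t+1}|Y'|$ and $\Var Y(u)\ll K$. So $\|\cV\|_2\ll1$ and, by \eqref{eq:Sob}, $\|\cY\|_2\ll\sqrt K$.

Write $S(t-K)=S(s)+D$ and $v=\Var D$. The variables $S(s)$, $D$ and $Y$ are independent. The $i$-th cell carries a sign change exactly when $-D$ lies strictly between $S(s)+Y(u_i)$ and $S(s)+Y(u_{i+1})$. If $v\ge C$, Lemma \ref{lm:LLT} therefore gives the key formula
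\begin{equation}\label{eq:key}
\E[\Sigma_{t,K}\mid\cF_s]=\E\Big[\sum_i\Big|\int_{Y(u_i)}^{Y(u_{i+1})}\phi_v(S(s)+z)\,dz\Big|\ \Big|\ \cF_s\Big]+O\Big(\frac{\omega(v)}{\sqrt v}+\frac{e^{-t/8}}{h}\Big).
\end{equation}

We next compute $\E\cV$ when $t+K\le T$. Since $\cV$ differs from $\int_t^{t+1}|Y'|$ by at most $h\sup|Y''|$,
\begin{equation}\label{eq:V}
\E\cV=\int_t^{t+1}\E|Y'(u)|\,du+O(h).
\end{equation}
The coefficients of $Y'(u)$ are $O(e^{-t/2})$. Its variance is a Riemann sum for $\int_0^\infty ze^{-2z}dz=\frac14$:
\begin{equation}\label{eq:varY}
\Var Y'(u)=\frac14+O\Big(e^{-2K}+\sup_{m>e^{t/2}}a_m\Big).
\end{equation}
By the central limit theorem and the boundedness of the variance, $\E|Y'(u)|$ and $\E\cV$ tend uniformly to $\frac12\sqrt{2/\pi}=1/\sqrt{2\pi}$ as $K\to\infty$.

\begin{lemma}\label{lm:cond}
Uniformly for $t\in\cC$ and $0\le s\le t-K_*^2$,
\[
\E[\Sigma_{t,K_*}\mid\cF_s]=\frac{\phi_{t-s}(S(s))}{\sqrt{2\pi}}+o\big((t-s)^{-1/2}\big),
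\]
with a deterministic bound on the error. In particular, the left side is $O((t-s)^{-1/2})$.
\end{lemma}

\begin{proof}
Since $|\phi_v'|\le1/v$, the main term of \eqref{eq:key} is $\phi_v(S(s))\,\E\cV+O(\E[\cV\cY]/v)$. Here $v\sim t-s\ge K_*^2$, so $\E[\cV\cY]/v\ll\sqrt{K_*}/v=o(v^{-1/2})$, and $\sup|\phi_v-\phi_{t-s}|=o(v^{-1/2})$. The last error in \eqref{eq:key} is $o(T^{-1/2})$ because $t\ge T^{1/4}$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:inner}]
Write $K=K_*$ and $\Sigma_t=\Sigma_{t,K}$, which is $\cF_{t+K}$-measurable. All moments of $\Sigma_t$ are bounded. Hence $\Sigma_{\max}=\max_{t\in\cC}\Sigma_t$ satisfies $\|\Sigma_{\max}\|_p\ll T^{1/8}$ for every $p$.

\emph{Moments.} Let $I$ be a set of consecutive elements of $\cC$, let $\cA_I=\sum_{t\in I}\Sigma_t$, and let $p\ge2$ be an integer. Then $\cA_I^p\le p!\sum\Sigma_{t_1}\cdots\Sigma_{t_p}$, where the sum is over $t_1\le\dots\le t_p$ in $I$. Fix $t_1,\dots,t_{p-1}$. The sum of $\Sigma_{t_p}$ over $t_p<t_{p-1}+2K^2$ is at most $2K^2\Sigma_{\max}$. By Lemma \ref{lm:cond}, the sum over the remaining $t_p$ has conditional expectation $O(\sqrt{|I|})$ given $\cF_{t_{p-1}+K}$. Thus
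\begin{equation}\label{eq:rec}
\E\cA_I^p\ll\sqrt{|I|}\;\E\cA_I^{p-1}+K^2\,\E\big[\Sigma_{\max}\cA_I^{p-1}\big].
\end{equation}
Taking $I=\cC$ and using H\"older's inequality, we get $\|\cA\|_p\ll\sqrt T+K^2T^{1/8}\ll\sqrt T$.

\emph{Approximation by a function of the walk.} Fix an integer $k$. For $0\le i\le k$ let $s_i=iT/k$, and for $i<k$ let $\cA_i$ be the sum of $\Sigma_t$ over $t\in\cC\cap[s_i+K^2,s_{i+1}-K]$. Then $\|\cA-\sum_i\cA_i\|_2\ll kK^2$, and $\cA_i$ is $\cF_{s_{i+1}}$-measurable. By the orthogonality of martingale differences and \eqref{eq:rec} with $p=2$,
\[
\Big\|\sum_i\big(\cA_i-\E[\cA_i\mid\cF_{s_i}]\big)\Big\|_2^2\le\sum_i\E\cA_i^2\ll\sqrt{T/k}\;\E\cA+K^2\|\Sigma_{\max}\|_2\|\cA\|_2\ll\frac T{\sqrt k}+o(T).
\]
Let $\psi_k(z)=\int_0^{1/k}\phi_r(z)\,dr$, a bounded continuous function. Sum Lemma \ref{lm:cond} over $t$, and use $\phi_r\ll r^{-1/2}$ and $|\partial_r\phi_r|\ll r^{-3/2}$ to pass to an integral. This gives
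\[
T^{-1/2}\,\E[\cA_i\mid\cF_{s_i}]=(2\pi)^{-1/2}\,\psi_k\big(S(s_i)/\sqrt T\big)+o(1)
\]
uniformly. Therefore
\begin{equation}\label{eq:approx}
\limsup_{n\to\infty}\Big\|\frac{\cA}{\sqrt T}-\frac1{\sqrt{2\pi}}\sum_{i<k}\psi_k\Big(\frac{S(s_i)}{\sqrt T}\Big)\Big\|_2\ll k^{-1/4},
\end{equation}
and likewise for $\cA_-$ and $S_-$.

\emph{The limit.} We have $\sum_{m\le e^s}(-1)^mc_m^2=o(T)$ uniformly for $s\le T$. By Lindeberg's theorem, $(S(s_i),S_-(s_i))_{i<k}/\sqrt T$ converges in distribution to $(B_{i/k},B'_{i/k})_{i<k}$, where $B,B'$ are independent Brownian motions.

Let $\ell$ be the local time of $B$ at $0$, normalized as an occupation density, and let $\Delta_i=\ell_{(i+1)/k}-\ell_{i/k}$. By the Markov property, $\psi_k(B_{i/k})$ is the conditional expectation of $\Delta_i$ given the path up to time $i/k$, and $\E\Delta_i^2\le2\sup\psi_k\cdot\E\Delta_i$. Hence
\[
\Big\|\ell_1-\sum_{i<k}\psi_k(B_{i/k})\Big\|_2^2\le\sum_i\E\Delta_i^2\ll k^{-1/2}.
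\]
The same holds for the local time $\ell'$ of $B'$. Letting $n\to\infty$ and then $k\to\infty$, we conclude from \eqref{eq:approx} that $(\cA,\cA_-)/\sqrt T$ converges in distribution to $(\ell_1,\ell_1')/\sqrt{2\pi}$. By L\'evy's theorem, $\ell_1$ has the law of $|Z_1|$.
\end{proof}

\subsection{Roots inside $(1,\infty)$}

The model for $G$ is the stationary Gaussian process
\[
G_\infty(u)=e^{-u/2}\int_0^\infty\exp(-ze^{-u})\,dB_z,\qquad \E\,G_\infty(u)G_\infty(u')=\tfrac12\sech\tfrac{u-u'}2 .
\]
Up to a constant factor, it has the law of $\sqrt{1-x^2}\sum_{m\ge0}\zeta_mx^m$ at $x=\tanh(u/2)$, where the $\zeta_m$ are iid standard Gaussians. Matsumoto and Shirai \cite[Section 2.3]{MS} show that the number of zeros of this series in $[-r,r]$ has mean $\mu_r=\frac1\pi\log\frac{1+r}{1-r}$ and variance $2(1-\frac2\pi)\mu_r+O(1)$ as $r\to1$. Equivalently,
\begin{equation}\label{eq:MS}
\E N_{G_\infty}[0,L]=\frac L{2\pi},\qquad\Var N_{G_\infty}[0,L]=\sigma^2L+O(1)\quad(L\to\infty).
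\end{equation}
Let $\widehat G_\infty$ be the part of the integral over $e^{t-K}<z\le e^{t+K}$, and let $\Sigma^\infty_{t,K}=\Sigma_K(\widehat G_\infty)$. The process $G_\infty$ is analytic in the strip $|\operatorname{Im}u|<\pi/2$ and has bounded marginal densities. By Jensen's formula, its number of zeros in a unit window has all moments. So Lemma \ref{lm:grid} applies and gives
\begin{equation}\label{eq:gaussgrid}
\|N_{G_\infty}[t,t+1)-\Sigma^\infty_{t,K}\|_p\ll e^{-c\sqrt K}.
\end{equation}

\begin{proof}[Proof of Proposition \ref{prop:outer}]
For $1\le K\le K_*$, let $\cA^*_K=\sum_{t\in\cC}\Sigma^*_{t,K}$, and let $p\ge2$. By Proposition \ref{prop:local}, the differences $\Sigma^*_{t,K+1}-\Sigma^*_{t,K}$, for $K<K_*$, are $O(e^{-c\sqrt K})$ in $L^p$. They are independent as $t$ runs through a residue class modulo $2K+2$. The Marcinkiewicz--Zygmund inequality in each class gives
$\|\overline{\cA^*_{K+1}}-\overline{\cA^*_K}\|_p\ll K\sqrt Te^{-c\sqrt K}$.
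In the same way, $\|\overline{\cA^*_1}\|_p\ll\sqrt T$. Summing over $K$, we obtain
\begin{equation}\label{eq:tele}
\|\overline{\cA^*}\|_p\ll\sqrt T,\qquad\|\overline{\cA^*}-\overline{\cA^*_K}\|_p\ll\sqrt Te^{-c\sqrt K}.
\end{equation}
The sequence $(\Sigma^\infty_{t,K})_{t\in\mathbb Z}$ is stationary, bounded and $2K$-dependent. Put $\sigma_K^2=\sum_{j\in\mathbb Z}\Cov(\Sigma^\infty_{0,K},\Sigma^\infty_{j,K})$. The same telescoping argument, with \eqref{eq:gaussgrid} and \eqref{eq:MS}, shows that $|\sigma_K-\sigma|\ll e^{-c\sqrt K}$.

Now fix $K$ large. For $t\in\cC$, the indices in $\widehat G$ satisfy $m=o(n)$, so $d_m=1+o(1)$ uniformly. Consider the values of $\widehat G$ and $\widehat G_-$ at the grid points of two windows $t$ and $t+j$, with $|j|\le2K$. The covariances for each of the two functions are Riemann sums that converge to those of $\widehat G_\infty$. The cross-covariances contain the factor $(-1)^m$ and tend to $0$. By Lindeberg's theorem, these values converge jointly, uniformly in $t\in\cC$, to the values of two independent copies of $\widehat G_\infty$. The limiting values are almost surely nonzero, so the numbers of sign changes converge too.

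It follows that $\E\Sigma^*_{t,K}\to\E\Sigma^\infty_{0,K}$ uniformly in $t\in\cC$, and that for all real $a,b$,
\[
T^{-1}\Var\big(a\cA^*_K+b\cA^*_{K,-}\big)\to(a^2+b^2)\sigma_K^2 .
\]
By the central limit theorem for bounded $2K$-dependent arrays \cite{Berk}, $(\overline{\cA^*_K},\overline{\cA^*_{K,-}})/\sqrt T$ converges in distribution to $(\sigma_KZ_3,\sigma_KZ_4)$. Letting $K\to\infty$ and using \eqref{eq:tele} gives the limit law. Finally, Proposition \ref{prop:local}, \eqref{eq:gaussgrid} and \eqref{eq:MS} give $\E\cA^*/T=\frac1{2\pi}+O(e^{-c\sqrt K})+o(1)$ for every fixed $K$.
\end{proof}

\subsection{Proof of Lemma \ref{lm:moments}}\label{sec:deferred}

As in \cite{KLN}, we pass to the derivative and use Jensen's bound. If $F\not\equiv0$ is analytic and $M(r)$ is its maximum modulus on the closed disk of radius $r$ about a given point, then for $r<R$ the number of zeros in that disk is at most
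\begin{equation}\label{eq:Jensen}
\log\frac{M(R)}{M(r)}\Big/\log\frac{R^2+r^2}{2Rr}.
\end{equation}
Let $P(x)=xf_n'(x)$ and $P^*(x)=n^{-1/2}x^nP(1/x)$. By Rolle's theorem, $N_n(J)\le1+N_P(J)$ for each interval $J$. The roots of $P$ in $[1,\infty)$ correspond to those of $P^*$ in $(0,1]$. After relabeling the $\xi_m$, both $P$ and $P^*$ have the form $H(x)=\sum_{m=0}^nb_m\xi_mx^m$, with
\[
|b_m|\ll(m+1)^\tau\quad(0\le m\le n),\qquad|b_m|\gg(m+1)^\tau\quad(m_0\le m\le n/2).
\]
Here $m_0$ is a constant, $\tau=\frac12$ for $P$, and $\tau=0$ for $P^*$. It suffices to bound the moments of $N_H(J)$ for $J=[0,e^{-1}]$, for $J=[e^{-1/L},e^{-1/(eL)}]$ with $1\le L\le n$, and for $J=[e^{-1/n},1]$. We set $L=1$ in the first case and $L=n$ in the last.

\emph{Step 1: $\|N_H(J)\|_p\ll L^3$.} In the last case this follows from $N_H\le n$. Otherwise, apply \eqref{eq:Jensen} at the origin with $r=e^{-1/(eL)}$ and $R=\sqrt r$. The denominator is $\gg L^{-2}$, and $\E M(R)\ll L^{3/2}$. Let $m_0\le k\le n/2$. Outside an event of probability $O(e^{-ck})$, we have $M(R)\le L^{3/2}e^k$, and $|\xi_m|\ge\frac12$ for some $m\in[m_0,k]$. Then $M(r)\ge|b_m\xi_m|r^m\gg e^{-k}$, so $N_H(J)\ll L^3k$. Together with $N_H\le n$, this proves the claim.

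\emph{Step 2.} Let $p$ be an integer and put $j=12p$. By Step 1 we may assume that $L$ exceeds a large constant depending on $p$. Let $F(z)=L^{-\tau-1/2}H(e^{-z/L})$, and consider disks centered at $z=1$. We take $(r,R)=(\frac23,\frac34)$ for $J=[e^{-1/L},e^{-1/(eL)}]$ and $(r,R)=(1,2)$ for $J=[e^{-1/n},1]$. In both cases $N_H(J)$ is at most the number of zeros of $F$ in the smaller disk. Also $\E|F(z)|^2\ll1$ on the disk of radius $\frac45$ or $3$, respectively. Cauchy's formula gives
\[
\E M(R)\ll1,\qquad M(r)\gg|F^{(j)}(1)| .
\]

Write $F^{(j)}(1)=\sum w_m\xi_m$. If $\sqrt L\le\mu\le L/2$ and $\mu/2<m\le\mu$, then
\[
c\,w(\mu)\le|w_m|\le C\,w(\mu),\qquad\text{where }w(\mu)=L^{-1/2}(\mu/L)^{j+\tau}.
\]
Given $|\theta|\le L^{j/2}$, let $\mu$ be the largest number in $(0,L/2]$ with $C|\theta|w(\mu)\le\theta_0$. Since $|\theta|w(\sqrt L)\le L^{-1/2}$, we have $\mu\ge\sqrt L$. By \eqref{eq:cf},
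\[
|\E e^{i\theta F^{(j)}(1)}|\le\exp\big(-c\mu\theta^2w(\mu)^2\big).
\]
The right side is at most $e^{-c\theta^2}$ if $\mu=L/2$, and at most $e^{-c\sqrt L}$ otherwise. So its integral over $|\theta|\le L^{j/2}$ is bounded, and \eqref{eq:Esseen} yields $\P(|F^{(j)}(1)|\le\lambda)\ll\lambda$ for $\lambda\ge L^{-j/2}$.

Now \eqref{eq:Jensen} gives $\P(N_H(J)>Ck)\ll e^{-k}$ for $1\le k\le\frac j2\log L$. By Step 1 and the Cauchy--Schwarz inequality,
\[
\E N_H(J)^p\ll1+\|N_H(J)\|_{2p}^p\,L^{-j/4}\ll1+L^{3p-j/4}\ll1 .\tag*{\qed}
\]

\section{Proof of Theorem \ref{thm:mean}}\label{sec:mean}

We now add Assumptions A and R, and estimate the mean in each window with a summable error. We use Lindeberg's replacement bound. Let $b_m\in\R^2$, let the $\zeta_m$ be iid standard Gaussians, and let $\Psi$ have derivatives of orders two and three bounded by $\Lambda$. Then
\begin{equation}\label{eq:Lind}
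\Big|\E\Psi\Big(\sum b_m\xi_m\Big)-\E\Psi\Big(\sum b_m\zeta_m\Big)\Big|\ll\Lambda\sum|b_m|^{2+\e_0}.
\end{equation}
This follows by exchanging one variable at a time, since the second-order Taylor remainder for an increment $z$ is $O(\Lambda\min(|z|^2,|z|^3))$. In both applications below, $|b_m|\ll e^{-t/2}$ and $\sum|b_m|^2\ll1$. So the right side of \eqref{eq:Lind} is $O(\Lambda e^{-\e_0t/2})$.

\subsection{Roots inside $(0,1)$}

\begin{lemma}\label{lm:meanin}
Let $t_0\le t\le T$ and $K=\lceil(\log t)^3\rceil$. Then $\E\cN_t\ll t^{-1/2}$. If $t+K\le T$, then
\[
\E\cN_t=\frac1{2\pi\sqrt t}+O(t^{-1-\e_0/3}).
\]
\end{lemma}

\begin{proof}
By Proposition \ref{prop:local}, $\E\cN_t$ differs from $\E\Sigma_{t,K}$ by less than any power of $1/t$. Use \eqref{eq:key} with $s=-\infty$. By Assumption-R, $v=t+O(K)$. The first claim follows from $\phi_v\ll v^{-1/2}$.

For the second claim, note that $|\phi_v(z)-\phi_v(0)|\ll|z|^{1+\e_0}v^{-1-\e_0/2}$. The Marcinkiewicz--Zygmund inequality and \eqref{eq:Sob} give $\|\cV\|_{2+\e_0}\ll1$ and $\|\cY\|_{2+\e_0}\ll\sqrt K$. So $\E[\cV\cY^{1+\e_0}]\ll K$ by H\"older's inequality, and
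\[
\E\Sigma_{t,K}=\frac{\E\cV}{\sqrt{2\pi v}}+O(Kt^{-1-\e_0/2}).
\]
Apply \eqref{eq:Lind} to $Y'(u)$ with $\Psi(z)=\sqrt{z^2+\lambda^2}$ and $\lambda=e^{-\e_0t/8}$. Together with \eqref{eq:varY}, this gives $\E|Y'(u)|=(2\pi)^{-1/2}+O(e^{-cK})$. Substituting in \eqref{eq:V} completes the proof.
\end{proof}

Fix an integer $t_1\ge t_0$, and sum the lemma over the integers $t\in[t_1,T-1]$. The $O((\log T)^3)$ windows with $t+K>T$ contribute $o(1)$. So does the remaining interval next to $1$, by Lemma \ref{lm:near1}. Thus
\begin{equation}\label{eq:sumin}
\E N_n(0,1)=\frac{\sqrt T-\sqrt{t_1}}{\pi}+\E N_n(0,\chi(t_1))+O(t_1^{-\e_0/3})+o(1).
\end{equation}
By Lemma \ref{lm:moments}, this proves \eqref{eq:in}.

\subsection{Roots inside $(1,\infty)$}

\begin{lemma}\label{lm:meanout}
Let $t_0\le t\le T_\delta-1$, $K=\lfloor\frac12\min(t,T-t)\rfloor$ and $0<l\le1$. The expected number of roots of $f_n$ in $1/\chi([t,t+l))$ is $\frac{l}{2\pi}+O(e^{-c\sqrt K})$.
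\end{lemma}

\begin{proof}
We take $l=1$. For smaller $l$, the proof and that of Lemma \ref{lm:grid} apply unchanged to the grid $u_i=t+ilh$. By Proposition \ref{prop:local}, \eqref{eq:gaussgrid} and \eqref{eq:MS}, it suffices to show that for adjacent grid points $u,u'$,
\begin{equation}\label{eq:signs}
\P\big(\widehat G(u)\widehat G(u')<0\big)=\P\big(\widehat G_\infty(u)\widehat G_\infty(u')<0\big)+O(e^{-cK}).
\end{equation}
Indeed, there are only $1/h$ cells.

Let $\lambda=e^{-\e_0t/8}$. Choose a smooth $\Psi$ with values in $[0,1]$ and $\Lambda\ll\lambda^{-3}$ that equals the indicator of $\{zz'<0\}$ when $|z|,|z'|\ge\lambda$. By \eqref{eq:anti} and \eqref{eq:Lind}, replacing the $\xi_m$ by Gaussians changes the left side of \eqref{eq:signs} by $O(\lambda)$.

For $m\le e^{t+K}$, Assumption-R gives $d_m^2=1+O(m/n+n^{-\eta})=1+O(e^{-cK})$. The covariances of $\widehat G$ are therefore within $O(e^{-cK})$ of those of $\widehat G_\infty$, and the variances are of order $1$. A centered Gaussian pair with correlation $r$ has opposite signs with probability $\frac1\pi\arccos r$. Since $\arccos$ is H\"older continuous, \eqref{eq:signs} follows.
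\end{proof}

Partition $[t_1,T_\delta)$ into unit windows and at most one shorter window, placed near $T/2$. Since $T-T_\delta\to\infty$, summing the lemma gives
\begin{equation}\label{eq:sumout}
\E N_n(e^{y_+/n},\infty)=\frac{T_\delta-t_1}{2\pi}+\E N_n(1/\chi(t_1),\infty)+O(e^{-c\sqrt{t_1}})+o(1).
\end{equation}
We have $T_\delta=\log n-\log\log\log n-\log(\frac12+\delta)$. So Lemmas \ref{lm:moments} and \ref{lm:near1} give \eqref{eq:out}. Applying both estimates to $f_n(-x)$ completes the proof of Theorem \ref{thm:mean}. \qed

\section{Proof of Theorem \ref{thm:const}}\label{sec:const}

Two contributions to \eqref{eq:in} and \eqref{eq:out} remain to be evaluated: that of the roots far from $1$, and that of the interval $[e^{y_-/n},e^{y_+/n}]$.

\subsection{Roots far from $1$}

Comparing with a limiting power series is also the approach of \cite{DHNV,LN} for Kac polynomials. We need to know that this series has only simple roots. For iid coefficients and equal weights, this is a theorem of Michelen and Yakir \cite[Theorem 1.3]{MY}. We give a short proof of the real version that we need, using the same kind of perturbation of a single coefficient.

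\begin{lemma}\label{lm:simple}
Let $F(x)=\sum_{m\ge0}b_m\xi_mx^m$, where the $b_m$ are positive and bounded and the $\xi_m$ satisfy Assumption-U. Let $x_0\in(0,1)$. Almost surely, $F(x_0)\ne0$ and $F$ has no multiple root in $(0,1)$.
\end{lemma}

\begin{proof}
Almost surely $F$ is analytic in the unit disk and not identically zero. Fix $J=[a,r]\subset(0,1)$ and $C>0$. We claim that for each such $F$ and all large $m$, no function $F(x)+wx^m$ with $0<|w|\le C$ has a multiple root in $J$.

At such a root $x$, we would have $0<|F(x)|\le Cr^m$ and $F'(x)/F(x)=m/x$. If $F$ has no zero in $J$, the first relation fails for large $m$. Otherwise, let $k$ be the largest multiplicity of a zero of $F$ in $J$. The first relation puts $x$ within $O_F(r^{m/k})$ of such a zero. Then $|F'(x)/F(x)|\gg_Fr^{-m/k}$, which contradicts the second relation for large $m$.

Let $E$ be either the event that $F$ has a multiple root in $J$, or the event $F(x_0)=0$. Let $E_m$ be the same event after $\xi_m$ is replaced by an independent copy $\xi_m'$. By Assumption-U, for a suitable $C$ the events $D_m=\{0<|\xi_m-\xi_m'|\le C\}$ have probability at least $c>0$. In both cases $\P(E\cap E_m\cap D_m)\to0$: in the first by the claim, and in the second because the intersection is empty.

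Given $\epsilon>0$, choose an event $E'$ that depends on finitely many coefficients and satisfies $\P(E\triangle E')<\epsilon$. For large $m$, the event $E'$ is independent of $D_m$, and $\P(E_m\triangle E')<\epsilon$. Hence $c\,\P(E')\le\P(E'\cap D_m)\le2\epsilon+o(1)$. It follows that $\P(E)=0$.
\end{proof}

Fix an integer $t_1\ge t_0$ and let $x_0=\chi(t_1)$. Almost surely, $f_n$ converges locally uniformly in the unit disk to $f_\infty=\sum_{m\ge0}c_m\xi_mx^m$, and for large $n$ both vanish to the same order at $0$. By Lemma \ref{lm:simple} and Hurwitz's theorem, $N_n(0,x_0)$ is eventually equal to $N_{f_\infty}(0,x_0)$. By Lemma \ref{lm:moments}, the expectations converge. So \eqref{eq:sumin} shows that the upper and lower limits of $\E N_n(0,1)-\sqrt T/\pi$ differ by $O(t_1^{-\e_0/3})$. Letting $t_1\to\infty$ proves the first assertion of Theorem \ref{thm:const}.

For the outer roots, let $g_n(x)=\sum_{m=0}^nd_m\xi_{n-m}x^m$, so that $N_n(1/x_0,\infty)=N_{g_n}(0,x_0)$. Let $g_\infty=\sum_{m\ge0}\xi_m^*x^m$, where the $\xi_m^*$ are iid with the common or limiting law of the $\xi_m$. We have $d_m\to1$ for fixed $m$, and $d_m\ll\sqrt{m+1}$. So $g_n$ converges in distribution to $g_\infty$, locally uniformly in the disk.

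We may couple these functions so that the convergence is almost sure. If the $\xi_m$ have a common law, we do so by using $\xi_m^*$ in place of $\xi_{n-m}$, and then $g_n$ and $g_\infty$ eventually vanish to the same order at $0$. In the other case we use Skorokhod's representation, and $g_\infty(0)\ne0$ almost surely. As before, it follows that
\[
\E N_n(1/\chi(t_1),\infty)\longrightarrow\Gamma(t_1):=\E N_{g_\infty}(0,\chi(t_1)).
\]
By Lemma \ref{lm:meanout}, $\Gamma(t+1)-\Gamma(t)=\frac1{2\pi}+O(e^{-c\sqrt t})$. So $\Gamma(t)-t/(2\pi)$ converges along the integers to a constant $C_*$. Letting $t_1\to\infty$ in \eqref{eq:sumout}, we get, for each fixed $\delta$,
\begin{equation}\label{eq:far}
\E N_n(e^{y_+/n},\infty)=\frac{T_\delta}{2\pi}+C_*+o(1).
\end{equation}

\subsection{The transition interval}

\begin{lemma}\label{lm:half}
Let $J=[e^{y_-/n},e^{y_+/n}]$. Then $\limsup_{n\to\infty}|\E N_n(J)-\frac12|\ll\delta^{1/4}$, with a constant independent of $\delta$.
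\end{lemma}

\begin{proof}
Let $P^*$ be as in Section \ref{sec:deferred}, and put $\Phi(u)=e^{-u/2}P^*(\chi(u))$. The roots of $f_n'$ in $J$ correspond to the zeros of $\Phi$ in the interval $I=[T_\delta,T-\log y_-]$, which has length $O(\delta)$. All the weights of $P^*$ are bounded, so $\E|\Phi'(u)|^2\ll1$. By \eqref{eq:anti}, $\P(|\Phi(T_\delta)|\le\sqrt\delta)\ll\sqrt\delta$ for large $n$. These constants do not depend on $\delta$.

A zero of $\Phi$ in $I$ forces $|\Phi(T_\delta)|\le\int_I|\Phi'|$, and this integral has mean $O(\delta)$. So, outside an event of probability $O(\sqrt\delta)$, the derivative $f_n'$ has no root in $J$. By Lemma \ref{lm:near1} and the Cauchy--Schwarz inequality,
\[
\E N_n(J)=\P\big(f_n(e^{y_-/n})\,G(T_\delta)\le0\big)+O(\delta^{1/4}).
\]
By \eqref{eq:flat}, $f_n(e^{y_-/n})/\sqrt T$ differs by $o(1)$ in probability from $T^{-1/2}\sum_{m<n/2}c_m\xi_m$. By \eqref{eq:tail}, $G(T_\delta)$ differs by $o(1)$ in probability from a linear form in the $\xi_m$ with $m\ge n/2$. These two forms are independent, have variances of order $1$, and are asymptotically centered Gaussian. So the probability above tends to $\frac12$.
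\end{proof}

Combine \eqref{eq:far} with Lemmas \ref{lm:near1} and \ref{lm:half}, and let $\delta\to0$. We obtain
\[
\E N_n(1,\infty)=\frac{\log n-\log\log\log n}{2\pi}+C_*+\frac{\log2}{2\pi}+\frac12+o(1).
\]
For Gaussian coefficients, $\Gamma(t)=\frac1{2\pi}\log\frac{1+\chi(t)}{1-\chi(t)}$, so $C_*=\frac{\log2}{2\pi}$. This completes the proof of Theorem \ref{thm:const}. \qed

\end{document}
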